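# Speeds of sound at arbitrary Fermi radius for the integrable chain with alternating spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the anisotropic chain with spins $\frac12$ and $1$, Dörfel and Meißner obtained the speeds of sound near the borders of two of the four sectors with a finite Fermi radius. We treat all four sectors at arbitrary radius. We prove that the radius is a strictly monotone function of the coupling ratio, derive exact formulae for all speeds and evaluate them at every border. Sector III is solved by series converging throughout the sector. Its three speeds, previously reported to agree to first order, are in fact different. We prove the conjecture that the crossing of speeds found in sector I does not occur in sector III, and show that another pair of speeds does cross there.

## 1. Introduction

The chain $XXZ(\frac12,1)$ of de Vega and Woynarovich [2] depends on an anisotropy $\gamma$ and two couplings. Its phase diagram was worked out by Dörfel and Meißner [3–5]. In sectors I, III, V and VI one type of string has a finite Fermi radius $b$.

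In [1] these authors calculated the speeds of sound in sectors I and III to leading order for small or large $b$. They found that the two speeds of sector I cross, and conjectured that sector III shows no such effect. They also reported that the three speeds of sector III agree to first order at the border with sector IV. Later studies such as [6] concern other spins and conformal properties, and we know of none that returns to these questions. Here we remove the restriction on $b$, include sectors V and VI, correct the reported equality and decide the conjecture.

Several of our tools are known. Differentiation with respect to the interval goes back to Krein [7], and is applied to Bethe ansatz equations in [8]. It was used to prove uniqueness of the Fermi point for the Bose gas and the XXZ chain in [9, 10], where the competing term is a constant. For two competing driving terms we combine it with the total positivity of diffusions [11, 12]. Summation over Wiener–Hopf poles is a technique of [13, 8].

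Section 2 collects the integral equations, and section 3 determines the Fermi radius. Section 4 gives the speeds in all four sectors. Section 5 contains the series solution and the proof of the conjecture, and section 6 the conclusions. Two auxiliary derivations are placed in an appendix.

## 2. Description of the model

The Hamiltonian is $\bar c\bar{\mathcal H}+\tilde c\tilde{\mathcal H}$ with $0<\gamma<\pi/2$; see [2, 3]. As in [1], we take the string content of the ground state from [3–5]. All our theorems concern the resulting zero-temperature integral equations. Put
$$a=\frac\gamma2,\quad m=\frac\pi2-\gamma,\quad L=a+m,\quad k=\frac{\pi}{2L},\quad p=\frac{\pi}{2a},\quad q=\frac{\pi}{2m},\quad\tilde\gamma=ka .$$
With $\hat f(\omega)=\int e^{-i\omega\lambda}f(\lambda)\,d\lambda$, define
$$\hat s_y=\frac1{2\cosh y\omega},\qquad \hat d_{y,z}=\frac{\cosh(y-z)\omega}{2\cosh y\omega\,\cosh z\omega},\qquad d=d_{a,m}.$$
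These functions are even, positive and decreasing in $|\lambda|$, with integral $\frac12$ (see the appendix). We write $\varepsilon^+=\max(\varepsilon,0)$ and $\varepsilon^-=\min(\varepsilon,0)$.

For $\bar c>0>\tilde c$ the dressed energies obey [5, (4.5)]
$$\varepsilon_{1+}=-2\pi\bar c\,s_a-2\pi\tilde c\,d+d*\varepsilon_{1+}^+,\qquad \varepsilon_{1-}=2\pi\tilde c\,s_m-s_m*\varepsilon_{1+}^+ .\tag{2.1}$$
For $\tilde c>0>\bar c$ and $\gamma<\pi/3$ the appendix gives
$$\varepsilon_{2+}=-2\pi\tilde c\,s_a-2\pi\bar c\,s_a*s_a+(s_a*s_a+d_{a,m-a})*\varepsilon_{2+}^+,\qquad \varepsilon_{1-}=-s_{m-a}*\varepsilon_{2+}^+ .\tag{2.2}$$
For $\tilde c>0>\bar c$ and $\gamma>\pi/3$ we convolve the equation for $\varepsilon_{1-}$ in [5, (4.4)] with $\delta-d$, which makes its kernels positive:
$$\varepsilon_{1-}=2\pi\tilde c\,s_m+2\pi\bar c\,s_a*s_m+d_{a-m,m}*\varepsilon_{1-}^++d*\varepsilon_{1-}^-,\qquad \varepsilon_{2+}=-s_{a-m}*\varepsilon_{1-}^+ .\tag{2.3}$$

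Up to sign, twice the derivative of a dressed momentum solves the same equations at $\bar c=\tilde c=1$ with the Fermi zones held fixed [1, (4.7)]. A speed of sound is the absolute slope of energy against momentum at a finite or infinite Fermi point.

In each case the first equation has the form
$$u=c_1f_1-c_2f_2+J_+*u^++J_-*u^-,\qquad c_1,c_2>0,\tag{2.4}$$
with the data of table 1. Define
$$\hat F_i=\frac{\hat f_i}{1-\hat J_+},\qquad \hat g_i=\frac{\hat f_i}{1-\hat J_-},\qquad 1+\hat J=\frac{1-\hat J_+}{1-\hat J_-},$$
so that $g_i=F_i+J*F_i$. Let $t_0=g_1(0)/g_2(0)$ and $t_\infty=\lim_{\lambda\to\infty}F_1/F_2$.

**Table 1.** The sectors with a finite Fermi radius.

| sector | $\gamma/\pi$ | $2\pi u$ | $c_1,\ c_2$ | $f_1,\ f_2$ | $J_+,\ J_-$ | $t_0$ | $t_\infty$ |
|---|---|---|---|---|---|---|---|
| I | $(0,\frac25)$ | $-\varepsilon_{1+}$ | $\bar c,\ -\tilde c$ | $s_a,\ d$ | $0,\ d$ | $2\cos\tilde\gamma$ | $0$ if $\gamma\le\frac\pi3$, else $\cot pm$ |
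| III | $(\frac25,\frac12)$ | $\varepsilon_{1+}$ | $-\tilde c,\ \bar c$ | $d,\ s_a$ | $d,\ 0$ | $2\gamma d(0)$ | $2\cos\tilde\gamma$ |
| V | $(0,\frac13)$ | $-\varepsilon_{2+}$ | $\tilde c,\ -\bar c$ | $s_a,\ s_a*s_a$ | $0,\ s_a*s_a+d_{a,m-a}$ | $\frac{8\cos^3\tilde\gamma}{4\cos^2\tilde\gamma-1}$ | $0$ |
| VI | $(\frac13,\frac12)$ | $\varepsilon_{1-}$ | $\tilde c,\ -\bar c$ | $s_m,\ s_a*s_m$ | $d_{a-m,m},\ d$ | $2/\cos\tilde\gamma$ | $0$ |

## 3. Phase structure and Fermi radius

For $x\ge0$ let $w=R_xg$ be the solution on the real line of
$$w(\lambda)+\int_{-x}^xJ(\lambda-\mu)w(\mu)\,d\mu=g(\lambda).\tag{3.1}$$
Since $1+\hat J$ has a positive lower bound, this operator is invertible on $L^2(-x,x)$, uniformly in $x$. The kernel $J$ decays exponentially, so the same holds after conjugation with $e^{\pm\eta\lambda}$ for small $\eta>0$. Hence the symmetric resolvent $\mathcal R_x(\lambda,\mu)=R_x[J(\cdot-\mu)](\lambda)$ is $O(e^{-\eta|\lambda-\mu|})$, uniformly in $x$.

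Differentiating (3.1) gives
$$\begin{aligned}\partial_xw&=-\mathcal R_x(\cdot,x)w(x)-\mathcal R_x(\cdot,-x)w(-x),\\ w'&=R_xg'+\mathcal R_x(\cdot,x)w(x)-\mathcal R_x(\cdot,-x)w(-x).\end{aligned}\tag{3.2}$$
Put $\mathcal Bg(x)=(R_xg)(x)$, $TF=\mathcal B[F+J*F]$ and $A(x)=-2\mathcal R_x(x,-x)=O(e^{-2\eta x})$. Adding the equations (3.2) yields Krein's identities
$$(\mathcal Bg)'=\mathcal B[g']\pm A\,\mathcal Bg,\qquad (TF)'=T[F']\pm A\,TF,\tag{3.3}$$
with the upper sign for even and the lower sign for odd functions. From (3.1) we also have
$$TF(x)=F(x)+\int_{|\mu|>x}\mathcal R_x(x,\mu)F(\mu)\,d\mu .\tag{3.4}$$

Let $G_\tau(\lambda)=(4\pi\tau)^{-1/2}e^{-\lambda^2/4\tau}$. We call $F=\int_0^\infty G_\tau\,\varrho(\tau)\,d\tau$ a *mixture* if its weight $\varrho$ is positive. We write $F\prec\tilde F$ if $\tilde\varrho/\varrho$ is nondecreasing and not constant. The appendix shows that $F_1\prec F_2$ in all four sectors.

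We shall use the Karlin–McGregor theorem [11, 12]. It states that the transition density of a one-dimensional diffusion, with reflecting or absorbing ends, satisfies
$$Q_\tau(x,y)Q_\tau(x',y')\ge Q_\tau(x,y')Q_\tau(x',y)\qquad(x<x',\ y<y').\tag{3.5}$$

**Lemma 1.** *If $F\prec\tilde F$, then $TF$ and $T\tilde F$ are positive, and $(TF/T\tilde F)'<0$ for $x>0$.*

*Proof.* By (3.3), $H_\tau=TG_\tau$ satisfies $\partial_\tau H=(\partial_x+A)(\partial_x-A)H$, with $(\partial_x-A)H=0$ at $x=0$. Thus $h_\tau=H_\tau\exp(-\int_0^xA)$ is bounded for each $\tau>0$ and solves
$$\partial_\tau h=h''+2Ah',\qquad h'(0)=0.$$
This is the backward equation of a reflected diffusion with bounded smooth drift. Let $Q$ be its transition density. By (3.4), $h_\tau$ concentrates at $0$ with mass $\frac12$ as $\tau\to0$. Therefore $h_\tau(x)=\frac12Q_\tau(x,0)>0$, and
$$\frac{H_{\tau+\tau'}(x)}{H_\tau(x)}=2\int_0^\infty\frac{Q_\tau(x,y)}{Q_\tau(x,0)}\,h_{\tau'}(y)\,dy .$$
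By (3.5) this is nondecreasing in $x$. Hence $H_\tau'(x)/H_\tau(x)$ is nondecreasing in $\tau$. It is not constant, since by (3.3) and (3.4) it equals $-x/2\tau+O(1)$ as $\tau\to0$.

Now $(\ln TF)'$ is the mean of $H_\tau'/H_\tau$ for the probability density proportional to $H_\tau(x)\varrho(\tau)$. Passing to $\tilde F$ multiplies this density by a nondecreasing, nonconstant function. By Chebyshev's integral inequality the mean strictly increases. ∎

In the next lemma $\approx$ means equality at $+\infty$ up to exponentially smaller terms, also after one differentiation.

**Lemma 2.** *If $F$ is even and $F\approx(\ell\lambda+\ell')e^{-\kappa\lambda}$ with $\kappa>0$, then $TF\approx C_\kappa(\ell x+\ell'')e^{-\kappa x}$. Here $C_\kappa>0$, and $\ell''=\ell'$ if $\ell=0$.*

*Proof.* In (3.4), the remainder of $F$ and the range $\mu<-x$ both contribute exponentially smaller terms. By (3.3), $e_0=Te^{-\kappa|\lambda|}$ and $e_1=T[|\lambda|e^{-\kappa|\lambda|}]$ therefore obey $e_0'=-\kappa e_0$ and $e_1'=e_0-\kappa e_1$, up to $O(e^{-(\kappa+\eta)x})$. Integration gives the stated form.

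Since $e^{-\kappa|\lambda|}$ is a mixture, $e_0>0$. Together with $T[e^{-\kappa|\lambda|}\operatorname{sgn}\lambda]$, it solves a linear system whose matrix has norm at most $\kappa+|A|$. So it cannot decay faster than $e^{-\kappa x}$, and $C_\kappa>0$. ∎

Define $Y_i=TF_i$ and $t(b)=Y_1(b)/Y_2(b)$.

**Theorem 1.** *In each of the four sectors $t'(b)<0$ for all $b>0$, with $t(0)=t_0$ and $t(\infty)=t_\infty$. Equation (2.4) has a unique integrable solution. If $t_\infty<c_2/c_1<t_0$, it is positive on $(-b,b)$ and negative outside $[-b,b]$, where $t(b)=c_2/c_1$. For all other ratios it does not change sign.*

*Proof.* The claims on $t$ follow from lemmas 1 and 2. The kernels $J_\pm$ are nonnegative with integrals at most $\frac34$, so (2.4) is a contraction in $L^1$.

Let $\rho_{i,x}=R_xg_i$, and let $\mathbf 1$ be the indicator of $(-x,x)$. Then
$$\rho_{i,x}=f_i+J_+*(\mathbf 1\rho_{i,x})+J_-*((1-\mathbf 1)\rho_{i,x}),$$
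and iteration shows that $\rho_{i,x}>0$ everywhere. The function $w_x=\rho_{1,x}-t(x)\rho_{2,x}$ vanishes at $\pm x$. By (3.2), $\partial_xw_x=-t'(x)\rho_{2,x}$, and so
$$w_b(\lambda)=\int_{|\lambda|}^b|t'(x)|\,\rho_{2,x}(\lambda)\,dx .\tag{3.6}$$
This has the sign of $b-|\lambda|$. Hence $u=c_1w_b$ solves (2.4).

For $c_2/c_1\ge t_0$ the solution is $c_1g_1-c_2g_2$, which is nonpositive by (3.6) at $b=0$. For $c_2/c_1\le t_\infty$ it is $c_1F_1-c_2F_2$, which is nonnegative by lemma 1 with $J=0$. ∎

## 4. The speed of sound in different sectors

Write $\rho_i=\rho_{i,b}$. The density belonging to $u$ is $\rho=\rho_1+\rho_2$, and the speed at the finite Fermi point is $v_b=2|u'(b)|/\rho(b)$.

For the Fermi points at infinity, transform (2.4):
$$\widehat{u^-}=-(1+\hat J)\big(\widehat{u^+}-c_1\hat F_1+c_2\hat F_2\big).$$
The same relation links the parts of $\rho$ outside and inside $(-b,b)$, with $(c_1,c_2)$ replaced by $(1,-1)$. Since $\widehat{u^+}$ is entire, the tails come from the first pole $\omega=i\kappa$ of $1+\hat J$. This pole is simple, and the $\hat F_i$ are regular there. The tails of $u$ and $\rho$ are thus a common multiple of $(c_1M_1-c_2M_2)e^{-\kappa\lambda}$ and $(M_1+M_2)e^{-\kappa\lambda}$, where
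$$M_i(b)=n_i+\int_{-b}^b\rho_i(\mu)\cosh\kappa\mu\,d\mu,\qquad n_i=-\hat F_i(i\kappa).\tag{4.1}$$
One finds $\kappa=p$ and $(n_1,n_2)=(1,\cot pm)$ in sector III, and $\kappa=k$ otherwise.

In sectors I and V the $(1,-)$-strings inherit this tail, because $s_m$ and $s_{m-a}$ decay faster. In sectors III and VI the second equation of (2.1) or (2.3) has a tail of its own. It is again of the form (4.1), with the following values:

- In sector III, $\kappa=q$ and $(n_1,n_2)=(1,0)$.
- In sector VI, $\kappa=r=\pi/(3\gamma-\pi)$ and $(n_1,n_2)=(0,0)$.

We call the corresponding speeds $v_\kappa$. In sector III the notation of [1] is $v_{1+}^{(1)}=v_b$, $v_{1+}^{(2)}=v_p$ and $v_{1-}=v_q$.

**Theorem 2.** *Throughout the four sectors all speeds are finite and positive. With $N=(M_1-tM_2)/(1+t)$ and primes denoting $d/db$,*
$$v_b=\frac{2c_1|t'|}{1+t},\qquad v_\kappa=2\kappa\left|\frac{c_1M_1-c_2M_2}{M_1+M_2}\right|,\qquad \frac{v_b}{v_\kappa}=\frac1\kappa\left|\frac{N'}N\right|.\tag{4.2}$$

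*Proof.* By (3.6), $u'(b)=c_1t'Y_2$. Also $\rho(b)=(1+t)Y_2$, which gives $v_b$.

Let $\mathrm{Ch}=\mathcal B[\cosh\kappa\lambda]$ and $\mathrm{Sh}=\mathcal B[\sinh\kappa\lambda]$. By (3.3),
$$\mathrm{Ch}'=\kappa\,\mathrm{Sh}+A\,\mathrm{Ch},\qquad \mathrm{Sh}'=\kappa\,\mathrm{Ch}-A\,\mathrm{Sh},\qquad \mathrm{Ch}(0)=1,\quad\mathrm{Sh}(0)=0.\tag{4.3}$$
Both functions are therefore positive for $x>0$, and $\mathrm{Ch}\approx\text{const}\cdot e^{\kappa x}$. From (3.2) and the symmetry of $\mathcal R$,
$$M_i'=2\,\mathrm{Ch}\,Y_i>0,\qquad N'=\frac{|t'|\,(M_1+M_2)}{(1+t)^2}.\tag{4.4}$$
This gives (4.2), provided that $M_1+M_2$ and $N$ do not vanish.

For $\kappa=q,r$ this is clear from (4.4), since $n_i\ge0$ and $N(0)\ge0$. For the other cases, integration by parts in the equation for $H_\tau$ gives $2\int_0^\infty\mathrm{Ch}\,H_\tau\,dx=e^{\kappa^2\tau}$. Hence
$$2\int_0^\infty\mathrm{Ch}\;TF\,dx=\hat F(i\kappa)$$
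whenever the weight of $F$ is integrable against $e^{\kappa^2\tau}$.

For $\kappa=k$ this applies to both $F_i$. Then $M_i(\infty)=0$, so $M_i<0$, and $N$ decreases to $0$.

For $\kappa=p$ we have $M_i>0$. The identity applies to $F_1-t_\infty F_2$, whose weight is $O(e^{-9k^2\tau})$, because $p<3k$. Thus $M_1-t_\infty M_2$ increases to $0$. By lemma 2, $(t-t_\infty)M_2=O(e^{(p-3k)b})$, so $N$ also increases to $0$. ∎

### Small Fermi radius

From (3.1),
$$t=t_0(1-\nu b^2)+O(b^3),\qquad 2\nu=\frac{g_2''(0)}{g_2(0)}-\frac{g_1''(0)}{g_1(0)} .$$
Here $\nu>0$. Indeed, $g_i''(0)/g_i(0)$ is a mean of $\partial_\tau\ln H_\tau(0)$, and $H_\tau(0)=\frac1{2\pi}\int(1+\hat J)e^{-\tau\omega^2}d\omega$ is strictly log-convex. So the last step of lemma 1 applies again.

With $\Delta=c_1t_0-c_2$ we get $b=(\Delta/\nu c_2)^{1/2}+O(\Delta)$. Up to $O(\Delta)$,
$$v_b=\frac{4\sqrt{\nu c_2\Delta}}{1+t_0},\qquad v_\kappa=2\kappa\left|\frac{c_1n_1-c_2n_2}{n_1+n_2}\right|\left(1-2b\,\frac{g_1(0)+g_2(0)}{n_1+n_2}\right).\tag{4.5}$$
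The limit of $v_\kappa$ is positive because $N(0)\ne0$. The exception is $\kappa=r$, where (4.4) gives $v_r\sim4r\Delta/[3(1+t_0)]$.

In sector I, (4.5) reproduces [1, (4.8)]. It also reproduces [1, (4.9)], with $\cos\tilde\gamma$ in place of the factor $\sin\tilde\gamma$. At the border III/II it supplies the coefficients of which [1] gives only the order.

### Large Fermi radius

Let $\alpha$ and $\beta$ be the decay exponents of $F_2$ and $F_1-t_\infty F_2$, read off from their poles. If $\alpha<\beta$, lemma 2 gives $t-t_\infty\approx\text{const}\cdot e^{-(\beta-\alpha)b}$, and hence
$$v_b\sim2(\beta-\alpha)\,\frac{c_2-t_\infty c_1}{1+t_\infty}.$$
If $\alpha=\beta$, then $\hat F_2$ has a double pole and $1/t\approx\ell b+\text{const}$, so $v_b\sim2\ell c_2^2/c_1$. Here $\ell=1/\gamma$ in sectors V and VI, and $\ell=2/\gamma$ in sector I at $\gamma=\pi/3$.

By (4.4), $N'$ is asymptotically a multiple of $e^{(\kappa-\beta)b}$, with an extra factor $b^{-1}(1+\text{const}/b+\dots)$ when $\alpha=\beta$. In every case with $\kappa<\beta$ we showed that $N(\infty)=0$. Thus (4.2) gives
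$$\frac{v_\kappa}{v_b}\to\frac{\kappa}{|\beta-\kappa|}.$$
The results are listed in table 2. The row I/II agrees with [1, (4.11), (4.12)].

**Table 2.** Leading behaviour for $b\to\infty$.

| border | $\alpha,\ \beta$ | $v_b$ | $v_\kappa/v_b$ |
|---|---|---|---|
| I/0, $\gamma<\pi/3$ | $q,\ p$ | $2(p-q)c_2$ | $\gamma/(\pi-2\gamma)$ |
| I/0, $\gamma=\pi/3$ | $p,\ p$ | $4\tilde c^2/(\gamma\bar c)$ | $1-1/(kb)$ |
| I/II | $p,\ q$ | $2(q-p)\dfrac{c_2\tan pm-c_1}{1+\tan pm}$ | $(\pi-2\gamma)/\gamma$ |
| III/IV | $k,\ 3k$ | see (4.6) | see (4.6) |
| V/0 and VI/0 | $p,\ p$ | $2\bar c^2/(\gamma\tilde c)$ | $\gamma/(\pi-2\gamma)$ |

At the border III/IV put $\beta'=\bar c-2|\tilde c|\cos\tilde\gamma$. Then
$$\big(v_{1+}^{(1)},\,v_{1+}^{(2)},\,v_{1-}\big)\sim\frac{4\pi\beta'}{1+2\cos\tilde\gamma}\left(\frac1{\pi-\gamma},\ \frac1{4\gamma-\pi},\ \frac1{5\gamma-2\pi}\right).\tag{4.6}$$
So $v_{1+}^{(2)}<v_{1+}^{(1)}<v_{1-}$ already in first order.

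This replaces [1, (4.14)], where all three speeds equal $2k\beta'/(1+2\cos\tilde\gamma)$. That value corresponds to tails $e^{-k\lambda}$, which by (2.1) are absent at finite $b$. It is also excluded without any asymptotics. The inequality $M_1<t_\infty M_2$ found above for $\kappa=p$ gives $v_{1+}^{(2)}>2p\beta'/(1+2\cos\tilde\gamma)$ in the whole sector, and $p>k$.

Comparing (4.5) with table 2 and using continuity, we obtain the following.

**Corollary.** *For every $\gamma$ in the ranges of table 1, the sector contains a crossing. The two speeds of sector I cross, and so do those of sector V. In sector III, $v_{1+}^{(1)}$ crosses $v_{1+}^{(2)}$. In sector VI, $v_b$ crosses $v_{2+}=v_r$.*

## 5. The speeds of sound in sector III

### Series solution

Put $k_n=(2n+1)k$ for $n\ge0$. Then $F_i=\sum_nF_{i,n}e^{-k_n|\lambda|}$ for $\lambda\neq0$, with $F_{1,n}=L^{-1}\sin2ak_n$ and $F_{2,n}=L^{-1}\sin ak_n$. The function
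$$C(z)=\frac{\Gamma(\frac12+\frac{az}\pi)\,\Gamma(\frac12+\frac{mz}\pi)}{\sqrt{2\pi}\;\Gamma(\frac12+\frac{Lz}\pi)}\left(\frac{L^L}{a^am^m}\right)^{z/\pi}$$
is analytic and free of zeros for $\operatorname{Re}z>-k$, and tends to $1$ there. It satisfies
$$C(z)C(-z)=1-\hat d(iz)=\frac1{1+\hat F_1(iz)}.$$
By the maximum principle, $|C|\le1$ for $\operatorname{Re}z\ge0$. Let $z_n=C(k_n)e^{-k_nb}$.

**Theorem 3.** *For every $b>0$ the system*
$$\xi_{i,n}+\frac{z_n^2\sin2ak_n}{\pi}\sum_{l\ge0}\frac{\xi_{i,l}}{n+l+1}=z_nF_{i,n}\tag{5.1}$$
*has a unique solution in $\ell^2$. Iteration gives $e^{kb}\xi_{i,n}$ as power series in $e^{-2kb}$, convergent in the unit disc. With $U_n=c_1\xi_{1,n}-c_2\xi_{2,n}$ and $W_n=\xi_{1,n}+\xi_{2,n}$, and for $\kappa=p,q$,*
$$t=\frac{\sum\xi_{1,n}}{\sum\xi_{2,n}},\qquad v_b=2\left|\frac{\sum k_nU_n}{\sum W_n}\right|,\qquad v_\kappa=2\kappa\left|\frac{\sum U_n/(k_n-\kappa)}{\sum W_n/(k_n-\kappa)}\right|.\tag{5.2}$$
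*At the isolated values of $\gamma$ where $q$ equals some $k_n$, the last formula is read as a limit in $\gamma$.*

*Proof.* By Hilbert's inequality the matrix $1/(n+l+1)$ has norm $\pi$. So the operator in (5.1) has norm at most $|e^{-2kb}|$, also for complex $b$. This proves uniqueness and convergence.

Fix $i$ and set
$$I(z)=\int_{-b}^be^{-z\lambda}\rho_i(\lambda)\,d\lambda,\qquad \Omega(z)=\frac1{C(z)}\int_0^\infty e^{-z\lambda}\rho_i(b+\lambda)\,d\lambda .$$
The transform of (3.1) reads
$$\Omega(z)=C(-z)e^{zb}\big(\hat F_i(iz)-I(z)\big)-e^{2zb}C(-z)^2\big(1+\hat F_1(iz)\big)\Omega(-z).\tag{5.3}$$
This continues $\Omega$ to the left half-plane, with at most simple poles at $-k_n$. It also shows that $\Omega\to0$ uniformly on the circles $|z|=2nk$. Hence $\Omega(z)=\sum_n\xi_{i,n}/(z+k_n)$. Taking residues in (5.3) gives (5.1), and shows that $\xi_{i,n}=O(z_n)$.

Letting $z\to+\infty$ gives $Y_i=\sum\xi_{i,n}$. Since $u(b)=0$, it also gives $u'(b)=-\sum k_nU_n$. Finally $1/C(-\kappa)=0$ for $\kappa=p,q$, so (5.3) gives $M_i=-e^{\kappa b}\Omega(-\kappa)/C(\kappa)$. ∎

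For large $b$ one has $U_1\sim-U_0$, and the later terms are negligible. Inserting this in (5.2) gives (4.6) again.

### Ordering of the speeds

Sector I has a point where $v_{1-}$ meets the speed of the $(1,+)$-strings at $\lambda=b$. We now show that sector III has none.

**Theorem 4.** *For all $2\pi/5<\gamma<\pi/2$ and all $b>0$, $v_{1-}>v_{1+}^{(1)}$. In particular the three speeds of sector III never coincide.*

*Proof.* Rescale $\lambda$ so that $k=1$. Put $\phi=2m=\pi/q\in(0,\pi/3)$, so that $a=(\pi-\phi)/2$. For $0<y<\pi$ let
$$P_y(\lambda)=\frac1\pi\,\frac{\sin y\,\cosh\lambda}{\sinh^2\lambda+\sin^2y},\qquad \hat P_y=\frac{\cosh(\frac\pi2-y)\omega}{\cosh\frac\pi2\omega}.$$
Then $K:=F_1=P_\phi$ and $F_2=P_a$. We take $\kappa=q$ and evaluate $T$ at $x=b$. Define
$$\zeta_i=-\frac{T[F_i']}{TF_i},\qquad j=\zeta_1-\zeta_2=-\frac{t'}t>0,\qquad Z=\frac{tM_2}{M_1}.$$
By (4.2), $v_b=2c_1tj/(1+t)$ and $v_q=2c_1tq|1-Z|/(t+Z)$. It therefore suffices to prove
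$$Z<1-j/q .\tag{5.4}$$

We use the abbreviations
$$\sigma=\sin\phi,\quad\chi=\cos\phi,\quad D=\sinh^2b+\sigma^2,\quad X=\frac{\sinh b}{\sqrt D},\quad\Lambda=6e^{-\phi^2/2},\quad E=\frac{\Lambda}{q^2D}.$$
The bounds $e^{-\phi^2/4}\le\sigma/\phi\le e^{-\phi^2/6}$ and $\chi\le e^{-\phi^2/2}$ hold for $\phi\le\pi/3$. They give
$$qE\ge\frac{4\sigma}{\pi D},\qquad 1-E\ge0.39+0.61X^2,\qquad \Lambda\ge6\max(\chi,0.57).\tag{5.5}$$

*Step 1: positivity.* Here $J=-d$, and (3.4) reads $TF=F(b)-\int_{|\mu|>b}hF\,d\mu$ with $h=-\mathcal R_b(b,\cdot)$. The Neumann series shows that
$$0<h(\mu)\le K(b-\mu),\qquad \int_{|\mu|>b}h=1-\mathcal B[\tfrac12]\le\tfrac12 .\tag{5.6}$$
Since $d$ decreases in $|\lambda|$, each iteration preserves odd functions that are nonnegative for $\lambda>0$. Hence $h(\mu)\ge h(-\mu)$ for $\mu>0$, and $\zeta_i>0$. Also $A>0$, so (4.3) gives $\mathrm{Sh}\le\mathrm{Ch}$.

Let $\psi$ be even or odd, and nonnegative for $\lambda>0$. Let $f$ be even and nonincreasing in $|\lambda|$. It follows that
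$$T[f\psi]\ge f(b)\,T\psi ,\tag{5.7}$$
and the inequality is reversed for nondecreasing $f$.

*Step 2: a bound on $Z$.* Define
$$\Phi_1=\frac1q\int_0^\phi P_y\sin qy\,dy,\qquad \Phi_2=\frac1{2q}\int_0^\phi P_{a+y}\sin qy\,dy .$$
Fourier transformation gives $(q^2-\partial^2)\Phi_i=F_i+n_i\delta$. Therefore
$$M_i=2q\,\mathrm{Sh}\;T\Phi_i+2\,\mathrm{Ch}\;T[-\Phi_i'].$$
Indeed, both sides tend to $n_i$ as $b\to0$, and their derivatives agree by (3.3), (4.3) and (4.4).

With $S=\sinh^2\lambda$,
$$\frac{P_y}{P_z}=\frac{\sin y}{\sin z}\,\frac{S+\sin^2z}{S+\sin^2y},\qquad \frac{P_y'}{P_z'}=\frac{\sin y}{\sin z}\left(\frac{S+\sin^2z}{S+\sin^2y}\right)^2\frac{S+2-\sin^2y}{S+2-\sin^2z}.$$
Both ratios decrease to $\sin y/\sin z$ if $\sin y<\sin z$, and increase to it if $\sin y>\sin z$. We have $\sin(a+y)\ge\sin a$ and $\int_0^\phi\sin qy\,\sin(a+y)\,dy=2q\sin a/(q^2-1)$. So (5.7) gives
$$(q^2-1)T\Phi_2\le Y_2,\qquad(q^2-1)T[-\Phi_2']\le\zeta_2Y_2 .$$

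For $\Phi_1$, let $\langle\cdot\rangle$ be the mean on $(0,\phi)$ with weight $\sin qy\,\sin y$, whose total mass is $q\sigma/(q^2-1)$. Direct integration gives
$$\sigma^2-\langle\sin^2y\rangle=\frac{2\sin3\phi}{(q^2-9)\sigma}=\frac{6\phi}{q^2\sigma}\prod_{n\ge2}\Big(1-\frac{9\phi^2}{\pi^2n^2}\Big)\ge\frac\Lambda{q^2}.$$
For the inequality, note that the logarithm of the product is concave in $\phi^2$ and equals $-\ln2$ at $\phi=\pi/3$. It is thus at least $-\frac23\phi^2$. Now (5.7) and Jensen's inequality give
$$(q^2-1)T\Phi_1\ge\frac{Y_1}{1-E},\qquad(q^2-1)T[-\Phi_1']\ge\frac{\zeta_1Y_1}{(1-E)^2}.$$

The resulting upper bound on $Z$ increases with $\mathrm{Sh}/\mathrm{Ch}\le1$, because $\zeta_1>\zeta_2$. Hence
$$Z\le\frac{(1-E)^2(q+\zeta_2)}{(1-E)q+\zeta_1}.$$
We also have the identity
$$\big((1-E)q+\zeta_1\big)(q-j)-q(1-E)^2(q+\zeta_2)=qE(1-E)(q+\zeta_2)-\zeta_1(j-qE).$$
So (5.4) follows once we prove
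$$D\,\zeta_1\,(j-qE)<\Lambda(1-E).\tag{5.8}$$

*Step 3: bounds on $\zeta_1$ and $\zeta_2$.* Put $w=D/\chi^2$ and $V=-K'/K$, and regard $w$, $X$ and $V$ as functions of $b$. Then $V=(1+2/w)\tanh b$, and
$$-\frac{V'}{V^2}=\frac{4(w+1)-(w+2)/(\chi X)^2}{(w+2)^2}\le B:=\frac{3(w+1)}{(w+2)^2}.$$
The function $B$ decreases with $b$. For $y\ge b$ and $s=K(y)/K(b)$, integration therefore gives $V(y)\ge Vs^B\ge V(1+B\ln s)$. Here $V$ and $B$ without argument are taken at $b$.

Let $\zeta=V(1+B/4)+4K(2b)$ and $\psi=K'+\zeta K$. Since $s/4-s\ln s\le e^{-3/4}<\frac12$, we get
$$\psi(y)\le K(b)\big(4K(2b)+BV/2\big)=:\bar\psi\qquad(y\ge b).$$
Moreover $\psi(-y)=\psi(y)+2|K'(y)|$. By (5.6),
$$T\psi\ge\psi(b)-\tfrac12\bar\psi-2\int_b^\infty K(b+y)|K'(y)|\,dy\ge\psi(b)-\tfrac12\bar\psi-2K(2b)K(b)=0 .$$
Thus
$$\zeta_1\le V(1+B/4)+4K(2b).\tag{5.9}$$

Next, $F_2\prec P:=P_{\pi/2}$ by the appendix, so lemma 1 gives $\zeta_2>-T[P']/TP$. Note that $-P'/P=\tanh\lambda$. For $y=b+\lambda\ge b$,
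$$\frac{P(y)}{P(b)}(\tanh y-\tanh b)=\frac{(1-\tanh^2b)\sinh\lambda}{(\cosh\lambda+\tanh b\,\sinh\lambda)^2}\le\frac{1-\tanh b}2,$$
because $\cosh^2\lambda\ge2\sinh\lambda$. For $y<-b$ the left side is negative. Using (5.6) and $TP\ge P(b)/2$, we obtain
$$\zeta_2\ge\tanh b-\tfrac12(1-\tanh b).\tag{5.10}$$

*Step 4: proof of (5.8).* We may assume $j>qE$. The left side of (5.8) is then at most $\Sigma^2/4$, where
$$\Sigma=\sqrt D\,\Big(\frac{\zeta_1}{\cosh b}+(j-qE)\cosh b\Big)>0 .$$
Put $\Theta=\sqrt D/\cosh b$, so that $\Theta^2=w/(w+1)$ and $\sigma\le\Theta\le1$. Insert (5.9) and (5.10) in $\Sigma$, and collect four groups of terms.

1. The terms $V$ and $-\tanh b$ give exactly $X(2+2\chi^2-\Theta^2)$.
2. The terms $BV/4$ give $\frac34X\,\frac{1+\chi^2(w+1)}{w+2}\le\frac38X(1+\chi^2)$.
3. The term $\frac12(1-\tanh b)$ gives at most $\frac\Theta2\le X(\Theta^2+\frac1{16})+\frac12(1-X)$.
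4. We have $K(2b)\le\sigma/[\pi D(1+X^2)]$. With (5.5), the terms $4K(2b)$ and $-qE$ give at most
$$\frac{\sigma}{\pi\Theta}\Big(\frac8{1+X^2}-4\Big)\le\frac4\pi\,\frac{1-X^2}{1+X^2}\le1.54\,(1-X).$$

Adding these yields $\Sigma\le2.04+(0.4+2.375\chi^2)X$. By the Cauchy–Schwarz inequality and (5.5),
$$\Sigma^2\le\left[\frac{2.04^2}{0.39}+\frac{(0.4+2.375\chi^2)^2}{0.61}\right](1-E).$$
The bracket is convex and increasing in $\chi$. It is below $13$ at $\chi=0.57$ and below $23.4$ at $\chi=1$. Hence it is smaller than $24\max(\chi,0.57)\le4\Lambda$, which proves (5.8). ∎

## 6. Conclusions

In all four sectors a single monotone function $t(b)$ fixes the Fermi radius, and no speed vanishes in the interior. Within equations (2.1)–(2.3) there are thus no borders besides those in table 1.

The rule suggested in [1], square-root behaviour for small $b$ and linear behaviour for large $b$, does not extend to the other borders. All speeds vanish quadratically as $\bar c\to0$ in sectors V and VI, and $v_{2+}$ vanishes linearly at the border VI/IV.

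The conjecture of [1] is true for the pair of speeds that crosses in sector I. Sectors I and V always contain a point where all speeds coincide, whereas sector III never does. If the conjecture is read as excluding every intersection in sector III, it is false, because the two speeds of the $(1,+)$-strings cross.

We have not determined the number of crossings. Nor have we decided whether $v_{1-}$ can meet $v_{1+}^{(2)}$ in the interior of sector III. The value $\gamma=\pi/3$ with $\tilde c>0>\bar c$, where (2.2) and (2.3) degenerate, is not covered.

## Appendix

**The order $F_1\prec F_2$.** For $0\le y<\ell$ let $\varrho_y(\tau)$ be the density of the time at which Brownian motion, with generator $\partial^2$, started at $y$ and reflected at $0$, first reaches $\ell$. Then
$$\int_0^\infty e^{-\tau\omega^2}\varrho_y(\tau)\,d\tau=\frac{\cosh y\omega}{\cosh\ell\omega}.$$
This function is thus the transform of a mixture. Convolutions of mixtures are mixtures, which covers $s_y$ and $d_{y,z}$. Two further facts are needed; compare [12].

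(i) *For $y'<y$, the ratio $\varrho_{y'}/\varrho_y$ is nondecreasing.* Let $Q$ be the transition density with absorption at $\ell$. Then $\varrho_y(\tau)=\lim_{z\to\ell}Q_\tau(y,z)/(\ell-z)$. By (3.5), $Q_\tau(y,z)/\varrho_y(\tau)$ is nonincreasing in $y$. Integrating against $\varrho_z(\tau')$ shows the same for $\varrho_y(\tau+\tau')/\varrho_y(\tau)$, which is the claim.

(ii) *For every mixture $f$, $s_a\prec s_a*f$.* By the product formula for $\cosh$, the weight $\varrho$ of $s_a$ is a convolution of exponential densities. It is therefore log-concave, so $\varrho(\tau-\tau')/\varrho(\tau)$ is nondecreasing in $\tau$. Now integrate against the weight of $f$.

The ratios are not constant, since the transforms are not proportional. The four sectors follow:

- In sector I, $F_1=s_a$ and $\hat F_2=\hat s_a\cosh(a-m)\omega/\cosh m\omega$ with $|a-m|<m$. Use (ii).
- In sector III, $\hat F_1=\cosh(a-m)\omega/\cosh L\omega$ and $\hat F_2=\cosh m\omega/\cosh L\omega$ with $a-m>m$. Use (i).
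- In sector V, $F_1=s_a$ and $F_2=s_a*s_a$. Use (ii).
- In sector VI, $\hat F_1=\cosh(a-m)\omega/\cosh a\omega$ and $F_2=s_a*F_1$. Then $F_1\prec s_a\prec F_2$ by (i) and (ii).

**Equation (2.2).** Let $a_n^+=\sinh(\frac\pi2-na)\omega/\sinh\frac\pi2\omega$ and $a_n^-=-\sinh na\omega/\sinh\frac\pi2\omega$. Keep only the $(2,+)$- and $(1,-)$-strings, with $\varepsilon_{1-}\le0$. At zero temperature the equations [5, (3.10)] become, in Fourier space,
$$\begin{aligned}\hat\varepsilon_{2+}^++(1+2a_2^++a_4^+)\hat\varepsilon_{2+}^--(a_1^-+a_3^-)\hat\varepsilon_{1-}&=-2\pi[\bar c\,a_2^++\tilde c\,(a_1^++a_3^+)],\\(1-a_2^+)\hat\varepsilon_{1-}+(a_1^-+a_3^-)\hat\varepsilon_{2+}^-&=-2\pi[\bar c\,a_1^-+\tilde c\,a_2^-].\end{aligned}$$
With $\Xi=\hat\varepsilon_{2+}^-+2\pi(\tilde c\,\hat s_a+\bar c\,\hat s_a^2)$, they reduce to
$$\hat\varepsilon_{1-}=\frac{2\cosh^2a\omega}{\cosh L\omega}\,\Xi,\qquad \Xi=-\frac{\cosh L\omega}{4\cosh^2a\omega\,\cosh(m-a)\omega}\,\hat\varepsilon_{2+}^+ .$$
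The last fraction equals $1-\hat s_a^2-\hat d_{a,m-a}$, which gives (2.2).
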